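# A Bound on the Critical Exponent of the Metal–Insulator Transition for Rectangular Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical values of the localisation length exponent of the Anderson model are customarily checked against the inequality $\nu\ge 2/d$. The standard proof of this inequality fails for the rectangular distribution used in most simulations, because a change of disorder or energy moves the edges of the distribution. It then gives at best $\nu\ge 1/d$. Here $\nu\ge 2/d$ is proved for rectangular disorder in every dimension $d\ge2$, at any energy and for any direction of approach from the insulator. The main step is a moment matching theorem for the Green function which holds at fixed disorder, uniformly in the size of the system. No numerical work is involved.

## 1 Introduction

In the scaling theory of the Anderson (1958) transition (Wegner 1976; Abrahams *et al.* 1979) the localisation length diverges with an exponent $\nu$. MacKinnon (1994) obtained $\nu=1.54\pm0.08$ in three dimensions from transfer matrix data for rectangular and Gaussian disorder, at a time when published values ran from $1/2$ to $2$. Larger simulations have since given $1.572\pm0.003$ (Slevin and Ohtsuki 2018). These figures rest on fits to an assumed scaling form.

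The usual theoretical check is the inequality $\nu\ge2/d$ of Chayes *et al.* (1986), which goes back to Harris (1974) and was discussed for localisation by Kramer (1993). Its proof uses the fact that a sample of $L^d$ sites cannot respond to a change $\delta$ in a parameter unless the random variables themselves reveal that change. When their distribution depends regularly on the parameter, as a Gaussian does, this requires $\delta\gtrsim L^{-d/2}$.

The rectangular distribution is different. One site energy outside the old range reveals a change of width, so $\delta\sim L^{-d}$ is already detectable. The argument therefore yields at best $\nu\ge1/3$ in three dimensions, which excludes none of the values mentioned above. I know of no earlier proof of the full inequality for this distribution.

In this paper it is shown that the Green function is insensitive to such fine detail, and that $\nu\ge2/d$ follows. The result is a rigorous bound. It does not reduce the numerical error bar.

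The comparison of distributions one site at a time is due to Lindeberg (1922), and is familiar in random matrix theory (Tao and Vu 2011), where the individual matrix elements are small. Here the disorder is not small, and the necessary smoothness comes from averaging over nearby sites. That mechanism was used for the one-dimensional density of states by Simon and Taylor (1985).

## 2 Green Function Calculations

The Hamiltonian is
$$H=\Delta+\sum_x\epsilon_x|x\rangle\langle x|, \tag{1}$$
where $\Delta$ has matrix elements 1 between nearest neighbours of $\mathbb Z^d$, $d\ge2$. The site energies are $\epsilon_x=Wv_x$, with independent and identically distributed $v_x$. The density of $v_x$ is supported on finitely many bounded closed intervals, on each of which it is smooth and strictly positive. The main example is the rectangular density on $[-\frac12,\frac12]$.

Put $U_x=\epsilon_x-E$. On a finite domain $\Omega$, either a subset of $\mathbb Z^d$ or a large periodic cube, write
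$$G=(\Delta+U)^{-1},\qquad D=\det(\Delta+U).$$
A single subscript, as in $G_\Omega$ or $D_\Omega$, specifies the domain. A double subscript denotes a submatrix. Distances are in the maximum norm, $Q_L=\{|x|\le L\}$, and $\langle\cdot\rangle$ is the disorder average.

Fix constants $R\ge1,R_1,R_2,\dots$. A density is called *regular at scale $w$* if:

- it is bounded by $R$ and supported in $[-R,R]$;
- outside at most $R$ exceptional intervals of length $w$ it is smooth, with $m$th derivative bounded by $R_m$.

In this section the $U_x$ are independent, not necessarily identically distributed, and regular at scale $\theta^{14}$, where $\theta$ is sufficiently small. Constants $C,c>0$ may depend on all fixed parameters, but never on $\theta$ or $\Omega$.

**Proposition 1.** *For each positive integer $A$ there are integers $r,k$ with the following property. Let $\Omega$ contain the cube of radius $r$ about $y$, and let $a,b\in\Omega$ lie outside this cube. Let $f:\mathbb R\to[-1,1]$ have Lipschitz constant at most $\theta^{-A}$. Let $\sigma$ be supported in a subinterval of $[-R,R]$ of length $\theta^{14}$, with $|\sigma|\le R$ and $\int v^m\sigma(v)\,dv=0$ for $0\le m<k$. Then*
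$$\Big|\int\sigma(v)\,\langle f(G(a,b))\rangle_{U_y=v}\,dv\Big|\le C\theta^A. \tag{2}$$

The proof occupies the rest of this section. Take $y=0$ and give $U_0$ the uniform density on $[-R,R]$, which dominates $|\sigma|$ up to a constant. Integers $n,\ell,k$ will be chosen in that order. Set
$$r=10(\ell+n),\qquad B=Q_\ell,\qquad T=Q_r\setminus Q_{r-2}.$$
A *row* is a set of the form $\{x+2e_2,x+4e_2,\dots,x+2ne_2\}$.

### 2.1 Small Denominators

The first estimate is a standard one of Cartan type.

**Lemma 1.** *Let $P\ne0$ be a polynomial in boundedly many $U_x$, of degree at most $q$ in each. Let $\|P\|$ be the largest modulus of a coefficient. Then $\langle|P|^{-1/(2q)}\rangle\le C\|P\|^{-1/(2q)}$.*

*Proof.* For one variable write $P=c_0\prod_i(U-z_i)$, so that $\|P\|\le|c_0|\prod_i(1+|z_i|)$. Apply Hölder's inequality and $\langle|U-z|^{-1/2}\rangle\le C(1+|z|)^{-1/2}$. For several variables, average over one at a time, each time retaining the coefficient polynomial which contains the largest coefficient of $P$. ∎

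Let $Y$ be a set of bounded size. Then $\det G_{YY}=D_{\Omega\setminus Y}/D$, and $D_{\Omega\setminus Y}$ is a coefficient of $D$ as a polynomial in the variables on $Y$. Hence $\langle|\det G_{YY}|^{1/2}\rangle\le C$.

Every minor of the symmetric matrix $G_{YY}$ is bounded in modulus by
$$|\det(1+iG_{YY})|\le\sum_{Y'\subset Y}|\det G_{Y'Y'}|.$$
Therefore
$$\big\langle|\text{any minor of }G_{YY}|^{1/2}\big\rangle\le C. \tag{3}$$

### 2.2 Removal of Resonances

Near a resonance $G$ varies too rapidly with $U$ to be useful. This can be cured by shifting a few site energies in the shell $T$. The sites are selected by maximising a determinant, as in Goreinov and Tyrtyshnikov (2001).

For $S\subset T$ let $G^S$ and $D^S$ be the inverse and determinant of $\Delta+U+1_S$. Lemma 1 and (3) also apply to the shifted variables.

**Lemma 2.** *Outside an event of probability $C\theta^A$:*

*(a) $|G^S(x,x')|\le\theta^{-2A}$ for all $S\subset T$ and $x,x'\in Q_r\cup\{a,b\}$;*

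*(b) there is an $S\subset T$ with $|S|\le2A$ such that $|G^S(x,x')|\le C/\theta$ for all $x,x'\in Q_r$.*

*Proof.* Part (a) follows from (3). For (b), choose $S$ to maximise $\theta^{|S|}|D^S|$. If $|S|>2A$, then
$$|\det(1+G_{SS})|=|D^S/D|\ge\theta^{-2A}.$$
By (3), the probability that this holds for some $S$ is at most $C\theta^A$.

Now change the membership in $S$ of one or two sites $t,t'\in T$. Maximality gives
$$|1\pm G^S(t,t)|\le\theta^{-1},\qquad \big|(1\pm G^S(t,t))(1\pm G^S(t',t'))\pm G^S(t,t')^2\big|\le\theta^{-2},$$
with appropriate signs. Thus $|G^S|\le2/\theta$ on $T\times T$.

The Schrödinger equation at $x-e_1$ expresses the value of a solution at $x$ through the source and the values in the two preceding layers. Consequently a solution with source bounded by 1, which is bounded by $N$ on $T$, is bounded by $C(N+1)$ on $Q_r$. Apply this to $G^S(\cdot,t)$ for $t\in T$. Then use the symmetry of $G^S$ and apply it to $G^S(\cdot,x)$ for $x\in Q_r$. ∎

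For $|S|\le2A$ put $Y=S\cup\{a,b\}$ and $M=G^S_{YY}$. The resolvent identity gives
$$G(a,b)=M_{ab}+M_{aS}(1-M_{SS})^{-1}M_{Sb},\qquad(1-M_{SS})^{-1}=1+G_{SS}. \tag{4}$$
Under (a), all entries of $M$ and $(1-M_{SS})^{-1}$ are bounded by $2\theta^{-2A}$. On the set of symmetric matrices obeying these bounds, $f(G(a,b))$ is a function of $M$ with Lipschitz constant $C\theta^{-9A}$.

Extend it to a Lipschitz function bounded by 1 and periodic in each independent entry, with period $8\theta^{-2A}$. A Fejér mean of this extension is a trigonometric polynomial
$$\mathcal T_S(M)=\sum_\Xi c_\Xi\, e^{i\operatorname{tr}\Xi M},\qquad|\mathcal T_S|\le1,\quad|c_\Xi|\le1, \tag{5}$$
which is within $\theta^A$ of $f(G(a,b))$ whenever (a) holds. The matrices $\Xi$ are real and symmetric. Their number and their entries are bounded by $\theta^{-A_1}$, for an integer $A_1$ depending only on $A$. Put $A_2=A_1+2A+1$.

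### 2.3 Small Values of Solutions

**Lemma 3.** *There is an $n$, depending only on $A$, such that for every $\ell$ the following holds outside an event of probability $C\theta^A$. Let $|S|\le2A$, and let $\phi=G^Sg$, where $g$ is real, supported on $Y$ and bounded by $\theta^{-A_2}$. If $\mu=\max_B|\phi|\ge1$, then*
$$\max_Z|\phi|\ge\theta^2\mu\qquad\text{for every row }Z\subset B.$$

*Proof.* Suppose that (a) holds and that the conclusion fails on a row $Z$.

*A chain of large values.* This step is the cone argument used by Li and Zhang (2022). The function $\phi$ solves the homogeneous equation in $Q_{r-2}$. The equation at $x+e_2$ shows that one of the sites
$$x+e_2,\qquad x+2e_2,\qquad x+e_2\pm e_i\quad(i\ne2)$$
carries a value of modulus at least $|\phi(x)|/(R+2d)$.

Start at a maximum in $B$ and iterate. Retain the sites reached at steps $2\ell+2,2\ell+4,\dots,2\ell+2n$. They form a set $X=\{x^1,\dots,x^n\}$ on which $|\phi|\ge c\mu$. Their second coordinates lie in $[\ell+2,5\ell+4n]$ and increase by at least 2 from one to the next. Their other coordinates have modulus at most $N_0=3\ell+2n$.

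*Paths from $X$ to $Z$.* List $Z$ as $z^1,\dots,z^n$ in order of decreasing second coordinate. Join $x^i$ to $z^i$ in three stages:

1. take a shortest route, at constant $x_2$, to the line $\{x_1=-N_0-2i,\ x_3=\dots=x_d=0\}$;
2. follow that line to the plane of $z^i$;
3. take a shortest route within that plane to $z^i$.

These nested paths have no chords, are pairwise disjoint and non-adjacent, and lie in $Q_{r-3}$. Call their union $\Pi$.

Write $\det G^S_{ZX}=\pm P/D^S$, where $P$ is the determinant of $\Delta+U+1_S$ with rows $X$ and columns $Z$ deleted. Regard $P$ as a polynomial in the shifted site variables of $Q_r$. The coefficient of the product of all variables in $Q_r\setminus\Pi$ is a block diagonal determinant. One block gives $D_{\rm out}=D_{\Omega\setminus Q_r}$, and each path gives a triangular block with unit diagonal. Hence $\|P\|\ge|D_{\rm out}|$.

By the Schur complement formula, $D^S/D_{\rm out}$ is a linear combination, with bounded coefficients, of minors of $G_{\Omega\setminus Q_r}$ on the sites adjacent to $Q_r$. By (3) it has a bounded moment of order $1/2$. Lemma 1 and Markov's inequality show that each of the events
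$$|P|\le\theta^{n/4}|D_{\rm out}|,\qquad |D^S|\ge\theta^{-n/4}|D_{\rm out}|$$
has probability at most $C\theta^{n/8}$. Thus
$$\mathbb P\big(|\det G^S_{ZX}|<\theta^{n/2}\big)\le C\theta^{n/8}. \tag{6}$$

*Change of variables.* For deterministic $S,g,X,Z$ and $N>0$ consider the event
$$\min_X|\phi|\ge N,\qquad\max_Z|\phi|\le\theta N. \tag{7}$$
Hold all variables outside $X$ fixed. The map $U|_X\mapsto\phi|_Z$ has Jacobian $\pm\det G^S_{ZX}\prod_{x\in X}\phi(x)$.

The map is injective on the part of (7) where $|\det G^S_{ZX}|\ge\theta^{n/2}$. Indeed, for two configurations there, $\phi'-\phi=-G^S(U'-U)\phi'$, and this can vanish on $Z$ only if $U'=U$. That part therefore has probability at most
$$R^n(2\theta N)^n/(\theta^{n/2}N^n)=C\theta^{n/2}.$$
Together with (6), this bounds the probability of (7) by $C\theta^{n/8}$.

*Union bound.* Round $g$ to a grid of spacing $\theta^{2A+3}$. By (a), this changes $\phi$ on $Q_r$ by $O(\theta^3)$. The assumed failure then implies (7) for the rounded source, with $N$ a power of 2 between $c\mu/4$ and $c\mu/2$.

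There are $O(\ln\theta^{-1})$ possible values of $N$, boundedly many choices of $S,X,Z$, and at most $C\theta^{-(A_2+2A+3)(2A+2)}$ grid points. It suffices to take
$$n=8\big[(A_2+2A+3)(2A+2)+A+1\big].\qquad∎$$

### 2.4 Products of Solutions

The derivative of a phase in (5) is a sum of products of solutions. The next lemma shows that such a sum is unlikely to cancel on almost all of $B$. Cancellation would impose a number of conditions proportional to the volume of $B$, whereas the solutions are specified by data on its surface.

**Lemma 4.** *Given $A$ and $n$, there is an $\ell$ such that the following holds outside an event of probability $C\theta^A$. Let $K$ be a real symmetric matrix on $B\times B$, of rank at most $2A+2$, whose columns solve $(\Delta+U)\phi=0$ at the interior sites of $B$. Suppose that*
$$\max|K|=1,\qquad \max_{Z\times Z'}|K|\ge\theta^4\quad\text{for all rows }Z,Z'\subset B.$$
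*Then $|K(z,z)|\ge\theta^5$ at $A+2$ or more sites $z\in B$.*

*Proof.* Diagonalisation gives $K=\sum_i\pm\phi_i\otimes\phi_i$, with at most $2A+2$ solutions, each bounded by $|B|^{1/2}$. The transfer matrix recursion
$$\phi(x+e_1)=-U_x\phi(x)-\phi(x-e_1)-\sum_{j\ge2}\big[\phi(x+e_j)+\phi(x-e_j)\big] \tag{8}$$
determines each solution from its values on
$$I=\{x\in B:\ x_1\le-\ell+1\ \text{ or }\ |x_j|=\ell\text{ for some }j\ge2\}.$$
Here $|I|\le2d(2\ell+1)^{d-1}$.

Round these data to a grid of spacing $\theta^6$ and use (8) to construct $\phi_i'$ and $K'$. Then $K'-K=O(\theta^6)$. There are at most $C\theta^{-6(2A+2)|I|}$ choices of rounded data and signs. Fix one of them.

To each $x\in(4n+5)\mathbb Z^d$ with $|x|\le\ell/2$ attach a *cell*, consisting of:

- the rows $Z=x+\{2,4,\dots,2n\}e_2$ and $Z'=Z+e_2$;
- the apex $z=x+(2n+2)e_1$;
- the variables $U_u$ with $x_1\le u_1<z_1$ and $|u_j-x_j|\le2n+2$ for $j\ge2$.

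For large $\ell$ the cells lie in $B\setminus I$ and their variables are disjoint. Their number $J$ is at least $c_n\ell^d$, where $c_n>0$ is independent of $\ell$.

Condition on the layers below $x_1$. This fixes $K'$ on $Z\times Z'$. By (8), $K'(z,z)$ is then a polynomial in the variables of the cell alone, of degree at most 2 in each.

The dependence of $\phi_i'(z)$ on the variables in layer $x_1$ is affine. The coefficient of $U_u$ is $-\gamma_u\phi_i'(u)$, where $\gamma_u$ is the value at $z$ generated by (8) from a unit value at $u+e_1$. It is a polynomial with integer coefficients in the variables of the higher layers.

For $u\in Z\cup Z'$ the polynomial $\gamma_u$ is not zero. To see this, set all its variables equal to $v$. Its leading term is then $\pm\binom{2n+1}{m}v^{2n+1-m}$, where $m=u_2-x_2\le2n+1$.

For $u\in Z$ and $u'\in Z'$, the coefficient of $U_uU_{u'}$ in $K'(z,z)$ is $2\gamma_u\gamma_{u'}K'(u,u')$. Hence the polynomial $K'(z,z)$ has norm at least $2\max_{Z\times Z'}|K'|$. By Lemma 1, the event
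$$\max_{Z\times Z'}|K'|\ge\theta^4/2,\qquad|K'(z,z)|\le2\theta^5 \tag{9}$$
has conditional probability at most $C\theta^{1/4}$.

This event does not depend on the variables of other cells at the same or greater height. The bounds for different cells can therefore be multiplied, starting with the highest.

If the conclusion of the lemma fails, (9) holds in all but $A+1$ cells for some choice of rounded data. The probability of this is at most
$$C\theta^{(J-A-1)/4-6(2A+2)|I|}.$$
Since $J$ grows as $\ell^d$ and $|I|$ as $\ell^{d-1}$, the exponent exceeds $A$ for large $\ell$. ∎

### 2.5 Proof of Proposition 1

Put $h=\theta^7$. Call a configuration *good* if it avoids the exceptional events of Lemmas 2–4, and at most $A$ sites of $B\setminus\{0\}$ have $U_x$ within $2h$ of an exceptional interval. The remaining configurations have probability at most $C\theta^A$.

Fix the variables outside $B$. Choose a non-negative $\chi\in C_c^\infty(-1,1)$ whose integer translates sum to 1. Insert into (2) the partition of unity
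$$\chi_{\mathbf j}=\prod_{x\in B}\chi(U_x/h-j_x).$$
The support of $\chi_{\mathbf j}$ will be called a *patch*. At most $Ch^{-|B|}$ patches contribute.

Discard the patches containing no good configuration. In each other patch choose a good configuration $U^*$ and a set $S$ as in Lemma 2(b), and replace $f(G(a,b))$ by $\mathcal T_S(M)$. The error is at most $\theta^A$ at good configurations, since (a) holds there for every $S$. It is at most 2 elsewhere. After averaging over the exterior, the total error is at most $C\theta^A$.

It remains to bound the integrals
$$\mathcal J=\int\chi_{\mathbf j}\,e^{i\Psi}\,\sigma(U_0)\prod_{x\in B\setminus\{0\}}\rho_x(U_x)\prod_{x\in B}dU_x,\qquad\Psi=\operatorname{tr}\Xi M,$$
where $\rho_x$ is the density of $U_x$.

Evaluate $G^S$ at $U^*$ and define
$$K=G^S_{BY}\,\Xi\,G^S_{YB},\qquad\kappa=\max|K|.$$
For a diagonal perturbation $u$ on $B$, the resolvent identity gives
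$$\Psi(U^*+u)=\Psi(U^*)-\operatorname{tr}\big[Ku(1+G^S_{BB}u)^{-1}\big]. \tag{10}$$
By Lemma 2(b), the last term is analytic and bounded by $C\kappa\theta$ for complex $|u_x|\le c\theta$. Cauchy's estimates give, throughout the patch,
$$|\partial^m\Psi|\le C\kappa\theta^{1-m}\quad(m\ge1),\qquad\frac{\partial\Psi}{\partial U_z}=-K(z,z)+O(\kappa\theta^6). \tag{11}$$
There are two cases.

*Case $\kappa\le\theta^{-13}$.* The $k$th derivative of $\chi_{\mathbf j}e^{i\Psi}$ with respect to $U_0$ is at most $C\theta^{-13k}$. Expand by Taylor's theorem on the support of $\sigma$, which has length $\theta^{14}$. The polynomial part integrates to zero, so $|\mathcal J|\le C\theta^k$.

*Case $\kappa>\theta^{-13}$.* By (a), each column of $K$ is the restriction to $B$ of a function $G^Sg$ with $g$ supported on $Y$ and bounded by $\theta^{-A_2}$. Let $Z,Z'\subset B$ be rows.

Apply Lemma 3 to a column containing the largest entry of $K$. This gives a site $x\in Z$ whose own column, by symmetry, has maximum at least $\theta^2\kappa\ge1$. A second application gives $x'\in Z'$ with $|K(x,x')|\ge\theta^4\kappa$.

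Thus Lemma 4 applies to $K/\kappa$. Among the $A+2$ sites it provides there is a $z\ne0$ for which $\rho_z$ is smooth across the patch. By (11), in the variable $t=U_z/h$,
$$|\partial_t\Psi|\ge\tfrac12\kappa\theta^{12}\ge\frac1{2\theta},\qquad|\partial_t^m\Psi|\le C\kappa\theta^{12}\quad(m\ge2).$$
The amplitude is smooth and compactly supported in $t$, with bounded derivatives. Integrating by parts $k$ times again gives $|\mathcal J|\le C\theta^k$.

Summation over patches and over the terms of (5) gives $C\theta^{k-7|B|-A_1}$. The choice $k=A+7|B|+A_1$ proves (2). ∎

## 3 Scaling Theory

Return now to identically distributed site energies. Let $(E,W)$ and $(E',W')$ lie in a fixed compact set on which $W>0$. Write $\rho,\rho'$ for the corresponding densities of $U_x$, and put
$$\delta=|E-E'|+|W-W'|.$$

### 3.1 Moving the Edges

**Proposition 2.** *Given $\varepsilon,q>0$, there is an $r$ such that the following holds for large $L$ and $\delta\le L^{-d/2-\varepsilon}$. Let $\mathcal X$ be a set of at most $(2L+1)^d$ sites, each the centre of a cube of radius $r$ contained in $\Omega\setminus\{a,b\}$. Let $\langle\cdot\rangle$ use the density $\rho$ everywhere, and let $\langle\cdot\rangle'$ use $\rho'$ on $\mathcal X$ and $\rho$ elsewhere. If $F=f(G(a,b))$, where $|f|\le1$ and $f$ has Lipschitz constant at most $L^q$, then*
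$$|\langle F\rangle'-\langle F\rangle|\le C\delta L^{(d+\varepsilon)/2}\langle F^2\rangle^{1/2}+L^{-q}. \tag{12}$$

*Proof.* Put $w=L^{-\varepsilon}$ and $\theta^{14}=2w$. Choose $A$ so large that $\theta^A\le L^{-q-d-1}$ for large $L$, and take $r,k$ from Proposition 1.

Let $\beta_i$ be the endpoints of the intervals on which $\rho$ is smooth and positive. Outside intervals $I_i$ of length $C\delta$ about these points, $\rho$ and $\rho'$ have the same support and differ by $O(\delta)$. Set $\lambda_i=(\rho'-\rho)1_{I_i}$, so that $\int|\lambda_i|\le C\delta$.

Choose an interval of length $w$, ending at $\beta_i$, on which $\rho$ is bounded below. On it there is a unique polynomial $\pi_i$ of degree less than $k$ with the same moments of orders $0,\dots,k-1$ as $\lambda_i$. Extend $\pi_i$ by zero. Rescaling the interval to unit length shows that $|\pi_i|\le C\delta/w$. Define
$$\tilde\rho=\rho'-\sum_i(\lambda_i-\pi_i).$$

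This function has integral 1. The difference $\tilde\rho-\rho$ vanishes off the support of $\rho$. It is $O(\delta/w)$ on the chosen intervals and $O(\delta)$ elsewhere. Hence $\tilde\rho$ is a probability density for large $L$, and
$$\int\frac{(\tilde\rho-\rho)^2}{\rho}\le\frac{C\delta^2}{w}. \tag{13}$$

All three densities are regular at scale $2w$, and each $\lambda_i-\pi_i$ is an admissible $\sigma$ in Proposition 1. Replacing $\rho'$ by $\tilde\rho$ at the sites of $\mathcal X$, one at a time, therefore changes the average of $F$ by at most $CL^d\theta^A\le L^{-q}$.

The final step is the change of measure of Chayes *et al.* (1986). By (13), the likelihood ratio $\mathcal R=\prod_{x\in\mathcal X}\tilde\rho(U_x)/\rho(U_x)$ satisfies
$$\langle(\mathcal R-1)^2\rangle\le(1+C\delta^2/w)^{|\mathcal X|}-1\le C\delta^2L^{d+\varepsilon}.$$
The Cauchy–Schwarz inequality gives (12). ∎

### 3.2 Finite Systems

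**Theorem 1.** *Fix $\varepsilon,q>0$. On a periodic cube of sufficiently large side $L$, every $F$ as in Proposition 2 satisfies*
$$|\langle F\rangle_{E',W'}-\langle F\rangle_{E,W}|\le C\delta L^{d/2+\varepsilon}+L^{-q}. \tag{14}$$

*Proof.* The claim is trivial if $\delta>L^{-d/2-\varepsilon}$. Otherwise apply Proposition 2 to all sites further than $r$ from $a$ and $b$. Each of the boundedly many remaining sites contributes at most $\int|\rho'-\rho|\le C\delta$. ∎

Suppose that such an average approaches a non-constant function of $(W-W_c)L^\alpha$, as is assumed in finite size scaling. Then (14) forces $\alpha=1/\nu\le d/2$.

### 3.3 The Infinite System

On the infinite lattice define
$$\tau(x)=\limsup_{\eta\downarrow0}\big\langle|\langle0|(H-E-i\eta)^{-1}|x\rangle|^{1/8}\big\rangle.$$
Call $(E,W)$ *insulating* if $\tau$ decays exponentially.

Two results of Aizenman *et al.* (2001) will be used. The first (their Lemma 2.1) is that moments of Green function entries of any fixed order in $(0,1)$ are bounded, uniformly in the domain and the complex energy.

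The second (their Theorem 1.2) is that $(E,W)$ is insulating if, for some $L$,
$$(1+C_1|\Gamma_L|)^2\sum_{(u,u')\in\Gamma_L}\langle|G_{Q_L}(0,u)|^{1/8}\rangle<1. \tag{15}$$
Here $\Gamma_L$ is the set of bonds from $u\in Q_L$ to $u'\notin Q_L$, and $C_1$ is uniform for $W$ bounded away from zero. Their hypotheses hold because the density is bounded and of bounded support, and $1/8<1/4$.

**Theorem 2.** *Let $p=642d$ and $\varepsilon>0$. There is an $L_0$ with the following property. If $L\ge L_0$ and, at $(E,W)$,*
$$\tau(x)\le L^{-p}\quad\text{for all }L\le|x|\le2L,$$
*then every $(E',W')$ with $\delta\le L^{-d/2-\varepsilon}$ is insulating.*

*Proof.* Put $q=128d$, so that $p=2d+5q$, and take $\Omega=Q_{2L-1}$. For a cube $Q$ inside a larger domain $\Omega'$, and $0,x\in Q$, the resolvent identity reads
$$G_Q(x,0)=G_{\Omega'}(x,0)+\sum_{(u,u')}G_Q(x,u)\,G_{\Omega'}(u',0), \tag{16}$$
where the sum is over bonds leaving $Q$.

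Let $|b|\in\{L,L+1\}$. Use (16) with $Q=\Omega$ and $\Omega'=\mathbb Z^d$ at energy $E+i\eta$. Take the power $1/16$, apply the Cauchy–Schwarz inequality, and let $\eta\downarrow0$ by Fatou's lemma. This gives
$$\langle|G_\Omega(0,b)|^{1/16}\rangle\le CL^{d-1-p/2},$$
and hence $\mathbb P(|G_\Omega(0,b)|\ge L^{-q})\le L^{-2q}$.

Change the density to $\rho'$ at all sites of $Q_L$ further than $r$ from $0$ and $b$. Apply (12) with $f(t)$ rising linearly from 0 at $|t|=L^{-q}$ to 1 at $|t|=2L^{-q}$, and constant otherwise. After the change,
$$\mathbb P(|G_\Omega(0,b)|\ge2L^{-q})\le3L^{-q}.$$

Only boundedly many sites of $Q_L$ remain unchanged. As a function of their variables, $G_\Omega(0,b)=P/D$, with $P$ and $D$ affine in each. Draw these variables independently from $\rho$ and from $\rho'$, calling the results $U$ and $U'$. Polynomials on the bounded support are at most $C$ times their norm, so Lemma 1 gives
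$$|P(U')|\le L^{q/4}|P(U)|,\qquad|D(U)|\le L^{q/4}|D(U')|,$$
except with probability $CL^{-q/8}$.

Now let $\langle\cdot\rangle'$ use $\rho'$ throughout $Q_L$ and $\rho$ outside it. Under this law $|G_\Omega(0,b)|\le2L^{-q/2}$, except with probability $CL^{-q/8}$. The bounded moment of order $1/2$ then gives
$$\langle|G_\Omega(0,b)|^{1/4}\rangle'\le CL^{-q/16}.$$

Finally use (16) with $Q=Q_L$ and $\Omega'=\Omega$. For $|x|=L$, the Cauchy–Schwarz inequality yields
$$\langle|G_{Q_L}(0,x)|^{1/8}\rangle'\le CL^{d-1-q/32}.$$
This average involves only the density $\rho'$. The left side of (15) at $(E',W')$ is therefore at most $CL^{4(d-1)-q/32}=CL^{-4}$, which is less than 1 for large $L$. ∎

**Corollary.** *Let $(E_c,W_c)$, with $W_c>0$, be a point which is not insulating. Let $(E,W)$ be at a small distance $\delta$ from it. If*
$$\tau(x)\le C_0e^{-|x|/\xi}\quad\text{for all }x,\qquad C_0,\xi\ge2,$$
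*then for every $\varepsilon>0$*
$$\xi\ln(C_0\xi)\ge c_\varepsilon\,\delta^{-2/d+\varepsilon}. \tag{17}$$

*Proof.* Take $L=\lceil C\xi\ln(C_0\xi)\rceil$. For a sufficiently large constant $C$, we have $L\ge L_0$ and $C_0e^{-L/\xi}\le L^{-p}$. Since $(E_c,W_c)$ is not insulating, Theorem 2 requires $\delta>L^{-d/2-\varepsilon}$. As $\varepsilon$ is arbitrary, this is (17). ∎

## 4 Results and Conclusions

If $\xi\sim\delta^{-\nu}$, and the amplitude $C_0$ grows no faster than a power of $1/\delta$, then (17) gives $\nu\ge2/d$. Table 1 summarises the position in three dimensions.

| | Change of measure alone | This paper |
|---|---|---|
| Range of $W$ or $E$ over which finite size averages are stable | $L^{-3}$ | $L^{-3/2-\varepsilon}$ |
| Lower bound on $\nu$ | $1/3$ | $2/3$ |

*Table 1: Rectangular disorder in three dimensions. The numerical estimate is $\nu=1.572\pm0.003$.*

The corollary requires a transition to exist. Strong disorder is insulating at all energies (Aizenman and Molchanov 1993). For rectangular disorder in $d\ge3$, a recent preprint (OpenAI 2026) establishes an interval of purely absolutely continuous spectrum at every sufficiently small $W$. No energy in that interval can be insulating, since Theorem 2 and the criterion of Simon and Wolff (1986) would give pure point spectrum around it. Granted that result, the insulating region has a boundary at positive $W$. The proofs above do not depend on it.

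Proposition 1 also gives a limited form of universality. Consider two densities, regular at scale $w$, which differ only on an interval of length $w$ and share sufficiently many moments. The replacement argument of section 3 shows that their averages of $F$ on a periodic cube agree to $O(w)$ for all large $L\le w^{-q}$, with $q$ as large as desired. The site energies themselves can distinguish such densities once $L^d\gg1/w$. Equality of the rectangular and Gaussian exponents is not proved here.

The length in (17) is defined by a bound on the averaged Green function with controlled amplitude. Its identification with the length obtained from transfer matrices remains part of scaling theory. So does the relation $s=(d-2)\nu$, which would give $s\ge2/3$ for the conductivity exponent in three dimensions.

The main conclusion is that the three-dimensional Anderson model with rectangular disorder satisfies $\nu\ge2/3$ in the sense of (17). In particular, the value $1/2$ is excluded for this model.
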